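\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{ques}[thrm]{Question}
\newtheorem{alphthrm}{Theorem}
\renewcommand{\thealphthrm}{\Alph{alphthrm}}
\newtheorem{step}{Step}[thrm]
\renewcommand{\thestep}{\arabic{step}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{ex}[thrm]{Example}
\newtheorem{rmk}[thrm]{Remark}
\newtheorem{notn}[thrm]{Notation}

\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\comp}{comp}
\let\bb\mathbb
\let\cal\mathcal
\numberwithin{equation}{section}

\begin{document}

\title{Extremal curves for Miyaoka's canonical degree bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

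\begin{abstract}
Miyaoka bounded the canonical degree of a smooth curve on a minimal surface in terms of the genus of the curve and the Chern numbers of the surface. His bound grows like $3g$, while the bounded negativity conjecture predicts $2g$ on each individual surface. We prove that Miyaoka's bound is optimal for fixed Chern numbers, including its lower order terms. For every $\chi\ge1$, it is attained by smooth irreducible curves of arbitrarily large genus on minimal surfaces with $c_1^2=0$ and $c_2=12\chi$.

As an application, we show that the most negative self-intersection of a smooth curve of genus at most $g$ on these surfaces is $-g+O(\sqrt g)$, and we compute it exactly for infinitely many $g$. The surfaces are free quotients of elliptic modular surfaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a smooth complex projective surface with $K_X$ nef, and put $\sigma\coloneqq 3c_2(X)-K_X^2$. In \cite{miyaoka}, Miyaoka proved that every smooth irreducible curve $C\subset X$ of genus $g\ge1$ satisfies
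\begin{equation}\label{eq:miyaoka}
  K_X\cdot C\le 3(g-1)+\frac{\sigma+\sqrt{\sigma(\sigma+4g-4)}}{2}.
\end{equation}
This improved the bound $4(g-1)+\sigma$ coming from Sakai's logarithmic Miyaoka--Yau inequality \cite{sakai}. By adjunction, upper bounds for $K_X\cdot C$ are lower bounds for $C^2$. Inequalities of this kind have therefore become standard tools in the study of negative curves; see \cite{negative,cr,hao}.

On a single surface, one expects much more than \eqref{eq:miyaoka}. The bounded negativity conjecture predicts that $K_X\cdot C\le 2(g-1)+O(1)$ for smooth curves. The slope $2+\epsilon$ is also the one suggested by Vojta's conjectures, although for singular curves it is ruled out by the examples of Autissier, Chambert-Loir, and Gasbarri \cite{acg}. The gap between $2$ and $3$ leads to the following:

\begin{ques}\label{ques:main}
Can \eqref{eq:miyaoka} be improved when the Chern numbers of $X$ are fixed and $g$ is large? For instance, can the slope $3$ be lowered, at the cost of an additive constant that depends on $K_X^2$ and $c_2(X)$?
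\end{ques}

The classical cases of equality do not answer this. Smooth totally geodesic curves on compact ball quotients have $\sigma=0$ and $K_X\cdot C=3(g-1)$. However, a ball quotient contains only finitely many of them \cite{mt}, and raising the genus by \'etale covers also raises the Chern numbers.

In this paper, we answer Question \ref{ques:main} for all Chern numbers with $K_X^2=0$. In this case $c_2(X)=12\chi(\cal O_X)$. When $c_2(X)=0$, it is easy to see that the slope can be lowered to $2$ (Remark \ref{rmk:c2zero}). In every other case, no term of \eqref{eq:miyaoka} can be improved.

\begin{alphthrm}[see Theorem \ref{thrm:extremal}]\label{thrm:A}
Let $\chi\ge1$ be an integer, and let $n$ be a positive odd multiple of $10\chi-1$. Then, there exist a minimal surface $X$ of Kodaira dimension one with $q(X)=0$ and $c_2(X)=12\chi$, and a smooth irreducible curve $C\subset X$, such that
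\[
  g(C)=\chi n(n-6)+1,\qquad C^2=-\chi n^2,\qquad K_X\cdot C=3\chi n(n-4).
\]
For these curves, equality holds in \eqref{eq:miyaoka}.
\end{alphthrm}

The numerical identity behind Theorem \ref{thrm:A} goes back to Livn\'e \cite{livne}. He considered Shioda's elliptic modular surface of level $n$ \cite{shiodamodular} with its $n^2$ torsion sections, and found ball quotients among the covers branched along them. In that situation, the curve has $n^2$ components and $c_2$ grows like $n^3$. Our contribution is to remove both defects at once. We find a finite group that acts on a similar surface without fixed points, permutes the torsion sections transitively, and has exactly the order needed to keep $c_2$ of the quotient constant. Near a singular fiber, the quotient is Kodaira's model of a multiple fiber of type ${}_mI_k$ \cite{kodaira}. Globally, it is a twist of an elliptic surface by a torsion cocycle, as in Ogg--Shafarevich theory.

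The construction is not restricted to modular surfaces.

\begin{alphthrm}[see Theorem \ref{thrm:construction}]\label{thrm:B}
Let $J\to\bb P^1$ be a relatively minimal elliptic surface with a section, with singular fibers $I_{k_1},\ldots,I_{k_s}$, at least three of which are of type $I_1$. Put $\chi\coloneqq\chi(\cal O_J)$. Let $n\ge3$ be an odd integer divisible by every $k_i$. Then, there is a minimal surface $X$ of Kodaira dimension one with $q(X)=0$ and $c_2(X)=12\chi$ that contains a smooth irreducible curve $C$ with
\[
  C^2=-\chi n^2\qquad\text{and}\qquad 2g(C)-2=(s-2)n^2-12\chi n.
\]
\end{alphthrm}

Theorem \ref{thrm:A} follows by choosing $J$ with $s=2\chi+2$. Suitable surfaces come from the polynomial identities of Stothers \cite{stothers}, and were studied by Shioda \cite{shiodads}.

\subsection{Examples}
We illustrate both theorems when $\chi=1$. Here $p_g(X)=q(X)=0$, so $X$ has the Hodge numbers of a rational elliptic surface.

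\begin{ex}[The first extremal curves]
Let $J$ be Beauville's surface with singular fibers $I_1,I_1,I_1,I_9$ \cite{beauville}. The bound \eqref{eq:miyaoka} reads $K_X\cdot C\le 3g+15+6\sqrt{g+8}$. The first curves in Theorem \ref{thrm:A} have the following invariants:
\[
\begin{array}{c|ccc}
 n & g & C^2 & K_X\cdot C\\ \hline
 9 & 28 & -81 & 135\\
 27 & 568 & -729 & 1863\\
 45 & 1756 & -2025 & 5535
\end{array}
\]
\end{ex}

\begin{ex}[General pencils of cubics]
If $J$ has twelve fibers of type $I_1$, then Theorem \ref{thrm:B} applies to every odd $n\ge3$. It gives smooth curves of genus $5n^2-6n+1$ with $C^2=-n^2$.
\end{ex}

\subsection{Applications}
Surfaces with infinitely many curves of prescribed genus and negative self-intersection are constructed in \cite{negative,liliu}. We consider instead how negative one curve can be when the Chern numbers are prescribed. For $\chi,g\ge1$, denote by $b_\chi(g)$ the maximum of $-C^2$ over all smooth irreducible curves $C$ with $1\le g(C)\le g$, on all surfaces with $K_X$ nef, $K_X^2=0$, and $c_2(X)=12\chi$.

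\begin{alphthrm}[see Corollary \ref{cor:negativity}]\label{thrm:C}
Fix $\chi\ge1$. Then, $b_\chi(g)=g+O(\sqrt g)$ as $g\to\infty$. For infinitely many $g$, we have
\[
  b_\chi(g)=g-1+18\chi+6\sqrt{\chi(g-1+9\chi)}.
\]
\end{alphthrm}

In particular, for $\epsilon>0$ there is no inequality $K_X\cdot C\le(3-\epsilon)(g-1)+B$ for smooth curves on minimal surfaces in which $B$ depends only on $\epsilon$ and the Chern numbers.

\subsection{Surfaces of general type}
We do not answer Question \ref{ques:main} for Chern numbers with $K_X^2>0$. Nor do our results disprove the bounded negativity conjecture. The surfaces in Theorem \ref{thrm:A} have fibers of multiplicity $n$, so they vary with $n$ and do not lie in a bounded family.

\section{Background and notation}
We work over $\bb C$. Surfaces are smooth and projective, unless stated otherwise.

\subsection{Miyaoka's inequality}
We recall the general form of the inequality, in order to describe the case of equality in \eqref{eq:miyaoka}.

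\begin{thrm}[{\cite[Theorem 1.3]{miyaoka}}]\label{thrm:miyaoka}
Let $C$ be an irreducible curve of geometric genus $g$ on a surface $X$ of nonnegative Kodaira dimension. For every $\alpha\in[0,1]$, we have
\[
  \frac{\alpha^2}{2}\bigl(C^2+3K_X\cdot C-6g+6\bigr)-2\alpha\bigl(K_X\cdot C-3g+3\bigr)+3c_2(X)-K_X^2\ge0.
\]
\end{thrm}

\begin{rmk}\label{rmk:equality}
Suppose that $C$ is smooth of genus $g\ge1$, and that
\[
  \delta\coloneqq K_X\cdot C-3(g-1)
\]
is positive. By adjunction, $-C^2=\delta+g-1$, and Theorem \ref{thrm:miyaoka} becomes $-C^2\alpha^2-2\delta\alpha+\sigma\ge0$. Taking $\alpha=\delta/(-C^2)\in(0,1]$ gives $\delta^2\le\sigma(\delta+g-1)$, and solving for $\delta$ gives \eqref{eq:miyaoka}. Thus, equality holds in \eqref{eq:miyaoka} if and only if
\begin{equation}\label{eq:equality}
  \delta^2=-\sigma\, C^2.
\end{equation}
\end{rmk}

\subsection{Semistable elliptic surfaces}
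By a \emph{semistable elliptic surface}, we mean a relatively minimal elliptic fibration $S\to B$ with a zero section, with at least one singular fiber, and with all singular fibers of type $I_k$. We use the following standard facts; see \cite{kodaira,miranda}.
\begin{enumerate}
\item[(E1)] The sum of the indices $k$ of the singular fibers equals $c_2(S)=12\chi(\cal O_S)$. If $F$ is a fiber, then $K_S\equiv\bigl(2g(B)-2+\chi(\cal O_S)\bigr)F$. Every section has self-intersection $-\chi(\cal O_S)$, and every holomorphic $1$-form on $S$ is pulled back from $B$.
\item[(E2)] A birational automorphism of $S$ that covers an automorphism of $B$ is biregular. This applies in particular to translations by sections.
\item[(E3)] The smooth locus of a fiber of type $I_k$ is the group $\bb C^*\times\bb Z/k$. The corresponding numbering $\Theta_j$, $j\in\bb Z/k$, of the components follows their cyclic order. Translation by a section that meets $\Theta_a$ maps $\Theta_j$ to $\Theta_{j+a}$.
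\item[(E4)] Distinct torsion sections are disjoint.
\end{enumerate}

\begin{notn}\label{notn:main}
Let $J\to\bb P^1$ be a semistable elliptic surface with singular fibers $I_{k_1},\ldots,I_{k_s}$ over $p_1,\ldots,p_s$. Assume that
\[
  k_1=k_2=k_3=1.
\]
Put $\chi\coloneqq\chi(\cal O_J)$, so that $\sum k_i=12\chi$. Let $U\coloneqq\bb P^1\setminus\{p_1,\ldots,p_s\}$, fix $u\in U$, and choose loops $\gamma_i$ around the points $p_i$ such that
\[
  \pi_1(U,u)=\langle\gamma_1,\ldots,\gamma_s\mid\gamma_1\cdots\gamma_s=1\rangle.
\]
Let $\Lambda\coloneqq H_1(J_u,\bb Z)$, with intersection form $\langle\,,\rangle$. By the Picard--Lefschetz formula, for a suitable choice of sign for the form, $\gamma_i$ acts on $\Lambda$ by
\[
  A_i=1+k_iN_i,\qquad\text{where}\qquad N_ix\coloneqq\langle v_i,x\rangle v_i,
\]
and $v_i\in\Lambda$ is primitive. Note that $N_i^2=0$.

For an odd integer $n\ge3$, put $V\coloneqq\Lambda/n\Lambda$. We identify $V$ with the $n$-torsion subgroup of $J_u$, and denote by $\Aff(V)$ its group of affine automorphisms.
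\end{notn}

\section{Affine lifts of the monodromy}
In this section, we construct the finite group mentioned in the introduction. We use Notation \ref{notn:main} throughout.

\subsection{Definition and basic properties}
\begin{defn}\label{def:admissible}
A homomorphism $\rho\colon\pi_1(U,u)\to\Aff(V)$ is an \emph{admissible lift} if there are $b_1,\ldots,b_s\in V$ such that the maps $g_i\coloneqq\rho(\gamma_i)$ satisfy
\[
  g_i(x)=A_ix+k_ib_i\qquad\text{and}\qquad\langle v_i,b_i\rangle\in(\bb Z/n)^\times.
\]
It is \emph{transitive} if its image acts transitively on $V$.
\end{defn}

Since $A_1\cdots A_s=1$, the vectors $b_i$ define a homomorphism if and only if
\begin{equation}\label{eq:relation}
  b_1+A_1b_2+A_1A_2b_3+\sum_{i=4}^sk_iA_1\cdots A_{i-1}b_i=0.
\end{equation}

\begin{lem}\label{lem:powers}
For an admissible lift and every integer $t\ge0$, we have
\begin{equation}\label{eq:powers}
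  g_i^t(x)=x+tk_i(N_ix+b_i)+\binom t2k_i^2N_ib_i.
\end{equation}
If $k_i$ divides $n$, then $g_i$ has order $m_i\coloneqq n/k_i$.
\end{lem}
\begin{proof}
The formula follows by induction on $t$, using $N_i^2=0$. Since $m_i$ is odd, both $m_ik_i$ and $\binom{m_i}2k_i^2$ are multiples of $n$. Thus, $g_i^{m_i}=1$. For $0<t<m_i$, we have $\langle v_i,g_i^t(0)\rangle=tk_i\langle v_i,b_i\rangle\ne0$, hence $g_i^t\neq1$.
\end{proof}

\subsection{Existence and transitivity}
Admissibility will make our group action free, and transitivity will make our curve irreducible.

\begin{prop}\label{prop:lift}
For every odd $n\ge3$, there exists a transitive admissible lift.
\end{prop}
\begin{proof}
We work one prime at a time.

\begin{step}
Reduction to the case when $n=p^e$ for an odd prime $p$.
\end{step}
Write $V=\prod_pV_p$ for the primary decomposition. Transitive admissible lifts on the factors $V_p$ combine to an admissible lift on $V$. An orbit in $V$ maps equivariantly onto the transitive set $V_p$, so its cardinality is divisible by $\lvert V_p\rvert$. This holds for all $p$, hence the orbit is $V$.

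\begin{step}
Admissible lifts exist.
\end{step}
For $i\ge3$, choose $b_i$ with $\langle v_i,b_i\rangle=1$. Then, \eqref{eq:relation} has the form $b_1=-A_1b_2-c$ for a fixed $c\in V$. It remains to choose $b_2$ such that
\[
  \langle v_2,b_2\rangle\not\equiv0\qquad\text{and}\qquad\langle v_1,A_1b_2+c\rangle\not\equiv0\pmod p.
\]
These conditions exclude two affine lines in $V/pV\simeq\bb F_p^2$. Since $2p<p^2$, a suitable $b_2$ exists.

\begin{step}
If two of $v_1,v_2,v_3$ are independent modulo $p$, then every admissible lift is transitive.
\end{step}
The two vectors form a basis of $V$. In this basis, the corresponding maps $A_i$ are an upper and a lower unitriangular matrix, whose off-diagonal entries are units. They therefore generate $\SL(V)\simeq\SL_2(\bb Z/p^e)$. In particular, the image $G$ of $\rho$ contains an element $\iota$ with linear part $-1$. Since $p$ is odd, we can write $\iota(x)=2o-x$ for some $o\in V$.

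The element $g_1\iota g_1^{-1}\iota\in G$ is the translation by $w\coloneqq2(g_1(o)-o)$. We have $w\notin pV$, because $\langle v_1,w\rangle=2\langle v_1,b_1\rangle$ is a unit. After conjugating, we see that $G$ contains the translations by all vectors in $\SL(V)\cdot w=V\setminus pV$. These vectors generate $V$, hence $G$ is transitive.

\begin{step}
If $v_1,v_2,v_3$ are proportional modulo $p$, then some admissible lift is transitive.
\end{step}
For $i\in\{1,2\}$, put $\theta_i\coloneqq b_i-\frac12N_ib_i$. By \eqref{eq:powers}, we have
\begin{equation}\label{eq:parabola}
  g_i^t(x)=x+tN_ix+t\theta_i+\frac{t^2}2N_ib_i.
\end{equation}
Since $\langle v_i,\theta_i\rangle=\langle v_i,b_i\rangle$ is a unit, neither $\theta_1$ nor $\theta_2$ is a multiple of $v_1$ modulo $p$.

We first arrange that $\theta_1$ and $\theta_2$ are independent modulo $p$. If they are not, replace $b_3$ by $b_3+v_1$ and $b_1$ by $b_1-A_1A_2v_1$. This preserves \eqref{eq:relation}. Since $A_1A_2v_1\equiv v_1$ modulo $p$, it also preserves admissibility. Modulo $p$, it changes $\theta_1$ to $\theta_1-v_1$, which is independent of $\theta_2$.

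Let $H\coloneqq\langle g_1,g_2\rangle$. We claim that $H$ is transitive on $V/pV$. Choose coordinates $(x,y)$ on $V/pV$ in which $v_1=(1,0)$. The linear parts of $g_1$ and $g_2$ are upper unitriangular, so $H$ acts through a $p$-group. Write $\theta_i\equiv(a_i,d_i)$, where $d_i\ne0$. By \eqref{eq:parabola}, the orbit of $0$ under $\langle g_i\rangle$ is the graph
\[
  x=\frac{a_i}{d_i}\,y+c_iy^2
\]
for some $c_i\in\bb F_p$. The two polynomials have different linear terms, and their degrees are less than $p$. The two graphs are therefore different. The $H$-orbit of $0$ then has more than $p$ elements. Its cardinality is a power of $p$, which proves the claim.

It remains to show that the $H$-orbit of $0$ in $V$ contains $pV$. By \eqref{eq:parabola}, the map
\[
  (\bb Z/p^e)^2\longrightarrow V,\qquad(t_1,t_2)\longmapsto g_1^{t_1}g_2^{t_2}(0)
\]
is given by polynomials without constant term, and its linear part $t_1\theta_1+t_2\theta_2$ is invertible. By Hensel's lemma, its image contains $pV$.
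\end{proof}

\section{Free quotients of elliptic surfaces}
We now turn an admissible lift into a group action on a surface.

\begin{notn}\label{notn:cover}
In addition to Notation \ref{notn:main}, assume that every $k_i$ divides $n$, and put $m_i\coloneqq n/k_i$. Fix an admissible lift $\rho$ with image $G$. For $h\in G$, denote its linear part by $\bar h$.

Let $B\to\bb P^1$ be the connected Galois cover with group $G$ that is defined over $U$ by $\rho$. The stabilizers of the points above $p_i$ are the conjugates of $\langle g_i\rangle$, which have order $m_i$ by Lemma \ref{lem:powers}. All other stabilizers are trivial. Let $S\to B$ be the minimal resolution of the normal surface $J\times_{\bb P^1}B$.
\end{notn}

Near a node of the fiber over $p_i$, the map $J\to\bb P^1$ has the form $w=xy$, and the base change has the equation
\begin{equation}\label{eq:local}
  xy=z^{m_i}.
\end{equation}
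The resolution replaces each node by a chain of $m_i-1$ rational curves. Thus, $S\to B$ is a semistable elliptic surface, and all of its singular fibers are of type $I_n$. There are $\lvert G\rvert/m_i$ of them over $p_i$, so (E1) gives
\begin{equation}\label{eq:chiS}
  c_2(S)=\lvert G\rvert\sum_ik_i=12\chi\lvert G\rvert\qquad\text{and}\qquad\chi(\cal O_S)=\chi\lvert G\rvert.
\end{equation}

\subsection{The twisted action}
The action of $G$ on $B$ induces automorphisms $\tau_h$ of $S$ that respect the group law. The monodromy of the $n$-torsion of $J$ over $U$ is the linear part of $\rho$. This torsion is therefore the quotient of $B|_U\times V$ by the diagonal action of $G$, where $h$ acts on $V$ by $\bar h$. It follows that the $n$-torsion sections of $S$ form a group $\{P_x\}_{x\in V}$ isomorphic to $V$, and that
\[
  \tau_h(P_x)=P_{\bar hx}.
\]
Let $T_x$ denote the translation by $P_x$, which is an automorphism of $S$ by (E2). We set
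\[
  \varphi_h\coloneqq T_{h(0)}\circ\tau_h.
\]
From $\tau_hT_x=T_{\bar hx}\tau_h$, we obtain $\varphi_h\varphi_{h'}=\varphi_{hh'}$. Thus, $\varphi$ is an action of $G$ on $S$. It covers the action on $B$, and satisfies
\begin{equation}\label{eq:permute}
  \varphi_h(P_x)=P_{h(x)}.
\end{equation}

\begin{prop}\label{prop:free}
The action $\varphi$ is free.
\end{prop}
\begin{proof}
Suppose that $h\ne1$ fixes a point of $S$, lying over $z_0\in B$. After conjugating, we may assume that the stabilizer of $z_0$ is $\langle g_i\rangle$, and that $h=g_i^t$ with $0<t<m_i$. Let $\Theta_j$, $j\in\bb Z/n$, be the components of the fiber $S_{z_0}$.

We first note that $\tau_{g_i}$ maps each $\Theta_j$ to itself. Indeed, it is the identity on the fiber of $J\times_{\bb P^1}B$ over $z_0$. In the local model \eqref{eq:local}, it multiplies $z$ by an $m_i$-th root of unity. It is therefore an element of the torus of this toric surface, and preserves every exceptional curve.

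Let $\comp\colon V\to\bb Z/n$ be the homomorphism that sends $x$ to the index of the component met by $P_x$. By (E4), the $n^2$ sections $P_x$ meet $S_{z_0}$ in distinct points. These are all of the $n$-torsion points of $\bb C^*\times\bb Z/n$, hence $\comp$ is surjective. By the previous paragraph, $\comp(A_ix)=\comp(x)$ for all $x\in V$. Taking $x=b_i$ gives
\[
  k_i\comp(v_i)=0.
\]
By admissibility, $v_i$ and $b_i$ form a basis of $V$. It follows that $k_i\comp(b_i)$ generates the subgroup $k_i\cdot\bb Z/n$, which has order $m_i$. Since $N_ib_i$ is a multiple of $v_i$, formula \eqref{eq:powers} now gives
\[
  a\coloneqq\comp\bigl(h(0)\bigr)=tk_i\comp(b_i)\ne0.
\]

By (E3), we have $\varphi_h(\Theta_j)=\Theta_{j+a}$ for all $j$. In particular, $\varphi_h$ fixes no smooth point of $S_{z_0}$. If it fixed the node $\Theta_j\cap\Theta_{j+1}$, then it would exchange these two components, so that $a=1$ and $a=-1$ in $\bb Z/n$. This is impossible for $n\ge3$, and we have a contradiction.
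\end{proof}

\subsection{Numerical invariants}
We can now prove Theorem \ref{thrm:B}.

\begin{thrm}\label{thrm:construction}
In Notation \ref{notn:cover}, choose $\rho$ transitive, as Proposition \ref{prop:lift} allows. Let $X$ be the quotient of $S$ by the action $\varphi$, and let $C\subset X$ be the image of $D\coloneqq\sum_{x\in V}P_x$.
\begin{enumerate}
\item[\textup{(i)}] $X$ is a minimal surface of Kodaira dimension one, with $q(X)=0$ and $c_2(X)=12\chi$.
\item[\textup{(ii)}] $C$ is smooth and irreducible, with $C^2=-\chi n^2$ and $2g(C)-2=(s-2)n^2-12\chi n$.
\end{enumerate}
\end{thrm}
\begin{proof}
By Proposition \ref{prop:free}, the surface $X$ is smooth and projective, and $\pi\colon S\to X$ is \'etale of degree $\lvert G\rvert$. The Riemann--Hurwitz formula for $B\to\bb P^1$ reads
\begin{equation}\label{eq:rh}
  \frac{2g(B)-2}{\lvert G\rvert}=-2+\sum_{i=1}^s\Bigl(1-\frac{k_i}n\Bigr)=s-2-\frac{12\chi}n.
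\end{equation}

(i) The first three terms of the sum in \eqref{eq:rh} are at least $2/3$, and the others are nonnegative. Thus, $g(B)\ge1$. By (E1), the class $\pi^*K_X=K_S$ is a positive multiple of a fiber. It follows that $K_X$ is nef and that $X$ has Kodaira dimension one. From \eqref{eq:chiS}, we obtain $c_2(X)=12\chi$. Using (E1) again, we have
\[
  H^0(X,\Omega^1_X)=H^0(B,\Omega^1_B)^G=H^0(\bb P^1,\Omega^1_{\bb P^1})=0.
\]

(ii) The divisor $D$ is smooth by (E4), and $G$-invariant by \eqref{eq:permute}. Since $\pi$ is \'etale, $C$ is smooth and $\pi^*C=D$. The group $G$ permutes the components of $D$ transitively, hence $C$ is irreducible. By (E1) and \eqref{eq:chiS},
\[
  C^2=\frac{D^2}{\lvert G\rvert}=\frac{-n^2\chi(\cal O_S)}{\lvert G\rvert}=-\chi n^2.
\]
Finally, $D$ is a disjoint union of $n^2$ copies of $B$, and $D\to C$ is \'etale of degree $\lvert G\rvert$. Therefore, $2g(C)-2$ is $n^2$ times the quantity in \eqref{eq:rh}.
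\end{proof}

\begin{rmk}
The fibration $S\to B$ descends to a genus one fibration $X\to\bb P^1$, for which $C$ is a multisection of degree $n^2$. The fiber over $p_i$ has type ${}_{m_i}I_{k_i}$. (Its support is the quotient of a cycle of $n$ rational curves by a free rotation of order $m_i$, and $B\to\bb P^1$ has ramification index $m_i$ over $p_i$.) This explains how the Chern numbers can stay fixed as $n$ grows: they do not depend on the multiplicities of the fibers.
\end{rmk}

\section{Extremal curves}
It remains to choose $J$ with few singular fibers, all of odd index.

\subsection{Davenport--Stothers surfaces}
The next result is due to Stothers \cite{stothers} in the language of polynomials, and appears in \cite{shiodads} in the language of elliptic surfaces. We include the standard proof by plane graphs.

\begin{lem}\label{lem:ds}
For every $\chi\ge1$, there is a semistable elliptic surface $J\to\bb P^1$ whose singular fibers are $2\chi+1$ fibers of type $I_1$ and one fiber of type $I_{10\chi-1}$.
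\end{lem}
\begin{proof}
Draw a plane tree with $2\chi+1$ leaves and $2\chi-1$ trivalent vertices, and attach a small loop at each leaf. The result is a connected trivalent graph on the sphere, with $4\chi$ vertices and $6\chi$ edges. It has $2\chi+1$ faces of length $1$, and one more face, of length $12\chi-(2\chi+1)=10\chi-1$.

By the Riemann existence theorem, this graph is $\beta^{-1}([0,1])$ for a map $\beta\colon\bb P^1\to\bb P^1$ of degree $12\chi$. Here, $\beta$ has a triple zero at each vertex, $\beta-1$ has a double zero on each edge, and $\beta$ has one pole in each face, whose order is the length of the face. Place the pole of order $10\chi-1$ at infinity. Then,
\[
  \beta=\frac{a^3}{\Delta}\qquad\text{and}\qquad\beta-1=\frac{b^2}{\Delta}
\]
for pairwise coprime squarefree polynomials $a,b,\Delta$ of degrees $4\chi$, $6\chi$, and $2\chi+1$. In particular, $\Delta=a^3-b^2$.

View $a$ and $b$ as sections of $\cal O_{\bb P^1}(4\chi)$ and $\cal O_{\bb P^1}(6\chi)$, and let $J$ be the relatively minimal model of
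\[
  y^2=x^3-3ax+2b.
\]
Up to a constant, the discriminant is $\Delta$, viewed as a section of $\cal O_{\bb P^1}(12\chi)$. It has $2\chi+1$ simple zeros, and a zero of order $10\chi-1$ at infinity. The section $a$ vanishes at none of these points, so the singular fibers have the stated types.
\end{proof}

\subsection{Sharpness of the bound}
We now prove Theorems \ref{thrm:A} and \ref{thrm:C}.

\begin{thrm}\label{thrm:extremal}
Let $\chi\ge1$, and let $n$ be a positive odd multiple of $10\chi-1$. Let $(X,C)$ be obtained by applying Theorem \ref{thrm:construction} to the surface in Lemma \ref{lem:ds}. Then,
\[
  g(C)-1=\chi n(n-6),\qquad C^2=-\chi n^2,\qquad K_X\cdot C=3\chi n(n-4),
\]
and equality holds in \eqref{eq:miyaoka}.
\end{thrm}
\begin{proof}
Theorem \ref{thrm:construction} applies, since $2\chi+1\ge3$ and $n\ge9$. With $s=2\chi+2$, it gives the first two formulas. The third follows by adjunction. In the notation of Remark \ref{rmk:equality}, we have $\sigma=36\chi$ and
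\[
  \delta=3\chi n(n-4)-3\chi n(n-6)=6\chi n>0.
\]
Thus, $\delta^2=36\chi^2n^2=-\sigma\,C^2$, which is \eqref{eq:equality}.
\end{proof}

\begin{rmk}
For these curves, the quadratic polynomial in Theorem \ref{thrm:miyaoka} is $\chi(n\alpha-6)^2$. Hence, that theorem is an equality at $\alpha=6/n$.
\end{rmk}

\begin{cor}\label{cor:negativity}
Fix $\chi\ge1$. For every $g\ge1$, we have
\[
  b_\chi(g)\le g-1+18\chi+6\sqrt{\chi(g-1+9\chi)}.
\]
Equality holds whenever $g=\chi n(n-6)+1$ for a positive odd multiple $n$ of $10\chi-1$. Moreover, $b_\chi(g)=g+O(\sqrt g)$.
\end{cor}
\begin{proof}
The inequality follows from adjunction and \eqref{eq:miyaoka} with $\sigma=36\chi$, since its right-hand side increases with $g$. The cases of equality come from Theorem \ref{thrm:extremal}.

For the last statement, put $k\coloneqq10\chi-1$. For $g$ large, let $n$ be the largest odd multiple of $k$ with $\chi n(n-6)+1\le g$. The next odd multiple is $n+2k$, hence $g<\chi(n+2k)^2$. By Theorem \ref{thrm:extremal},
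\[
  b_\chi(g)\ge\chi n^2\ge\bigl(\sqrt g-2k\sqrt\chi\bigr)^2\ge g-4k\sqrt{\chi g}.\qedhere
\]
\end{proof}

We end with the one remaining pair of Chern numbers with $K_X^2=0$.

\begin{rmk}\label{rmk:c2zero}
If $K_X$ is nef and $K_X^2=c_2(X)=0$, then $K_X\cdot C\le2(g-1)$ for every smooth irreducible curve $C$ of genus $g\ge1$. (We may assume that $K_X\cdot C>0$. Then, $X$ has a genus one fibration over a curve $B'$, and $C$ is a multisection of some degree $d$. Let $\mu_j$ be the multiplicities of the multiple fibers. The curve $C$ meets the $j$-th multiple fiber in at most $d/\mu_j$ points. Since $\chi(\cal O_X)=0$, the canonical bundle formula and the Riemann--Hurwitz formula give
\[
  K_X\cdot C=d\Bigl(2g(B')-2+\sum_j\Bigl(1-\frac1{\mu_j}\Bigr)\Bigr)\le2g-2,
\]
as claimed.)
\end{rmk}

\end{document}
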